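\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LI}{\mathrm{LI}}
\begin{document}

\title{Observation estimate at one time\\ for the Neumann heat equation in nonsmooth domains\\ via a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract .- A H\"older observation estimate at one time is proved for the heat equation with a bounded time-dependent potential and Neumann boundary condition, in a class of Lipschitz domains which contains all the $C^1$, convex and subanalytic ones. The cost has the same form as for a smooth boundary, and the H\"older exponent can be any number in $(0,1)$. No lateral boundary term is computed. The boundary condition is exploited through a Liouville theorem on the blow-ups of the domain.

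\section{Introduction and main result}

We estimate a solution of the Neumann heat equation from a single snapshot on a small open set, when the potential depends on time and the boundary has edges and corners, or is merely $C^1$.

Let $\Omega\subset\R^n$ be a bounded connected open set whose boundary is locally a Lipschitz graph. Given $T>0$ and a real or complex $a\in L^\infty(\Omega\times(0,T))$, let $u$ be a weak solution of
\[
\left\{
\begin{array}{ll}
\partial_tu-\Delta u+au=0 & \text{in }\Omega\times(0,T),\\
\partial_\nu u=0 & \text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)\in L^2(\Omega). &
\end{array}\right.
\]
For a Lipschitz function $g:\R^{n-1}\to\R$, let $\cH(g)$ be the closure, for locally uniform convergence, of the set of functions $\sigma g(y+\cdot/\sigma)+c$ with $\sigma\ge1$, $y\in\R^{n-1}$, $c\in\R$. We call $g$ \emph{admissible} if every $G\in\cH(g)$ satisfies, outside a null set,
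\begin{equation}
G(x)-G(0)-x\cdot\nabla G(x)=o(|x|)\quad\text{as }|x|\to0\text{ and as }|x|\to\infty. \tag{1.1}\label{euler}
\end{equation}
Differences of convex Lipschitz functions are admissible, and so are globally subanalytic Lipschitz functions (Proposition 1).

Theorem 1 .- {\itshape To each admissible $g$ one can associate $\delta(g)>0$ so that the following holds. Assume that near each boundary point, in some orthonormal coordinates centered at that point, $\Omega$ coincides with a set
\[
\{x_n>g(x')+\varphi(x')\},\qquad g\text{ admissible},\quad \operatorname{Lip}(\varphi)\le\delta(g).
\]
Let $\omega\subset\Omega$ be open and non-empty. Then there is $K=K(\Omega,\omega)$ such that for all $\beta\in(0,1)$ and $t\in(0,T]$, with $M=\|a\|_{L^\infty(\Omega\times(0,t))}$,
\[
\|u(\cdot,t)\|_{L^2(\Omega)}\le\Big(e^{K\left(1+\frac1{(1-\beta)t}+\frac{M^{2/3}}{(1-\beta)^{1/3}}\right)}\|u(\cdot,t)\|_{L^2(\omega)}\Big)^{\beta}\Big(e^{tM}\|u(\cdot,0)\|_{L^2(\Omega)}\Big)^{1-\beta}.
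\]}

Adding an affine function preserves admissibility, so any $\varphi$ of class $C^1$ is allowed. In every dimension the theorem therefore covers
\begin{itemize}
\item all $C^1$ domains, and all Lipschitz domains with constant at most $\delta(0)$, a number depending only on $n$;
\item all convex domains;
\item all Lipschitz polyhedra, and more generally all subanalytic Lipschitz domains.
\end{itemize}
The term $1/((1-\beta)t)$ is optimal. In all these domains the theorem gives the observability estimate
\begin{equation}
\|u(\cdot,T)\|_{L^2(\Omega)}\le e^{T\|a\|_\infty+C\left(1+\frac1T+\|a\|_\infty^{2/3}\right)}\int_0^T\|u(\cdot,t)\|_{L^2(\omega)}\,dt \tag{1.2}\label{obs}
\end{equation}
with $C=C(\Omega,\omega)$. Both facts are checked at the end of the paper. Arbitrary Lipschitz domains are not covered, and $\delta(g)$ is not explicit.

Buffe and Phung \cite{BuP} proved the estimate of Theorem 1 for $C^\infty$ domains and one exponent $\beta=\beta(\Omega,\omega)$. Duan, Wang and Zhang \cite{DWZ} added a drift and variable coefficients, under the same two restrictions. With the Dirichlet condition, such estimates hold in convex and in $C^2$ domains (\cite{PW}, \cite{PWZ}) and, for $a=0$, in locally star-shaped Lipschitz domains \cite{AEWZ}. Measurable observation sets were recently reached in \cite{WZ}, for the Dirichlet condition in $C^2$ domains. When the coefficients do not depend on time, elliptic methods are available. They apply to the Neumann problem with a $C^{1,1}$ boundary \cite{BM}, and a spectral inequality yields every $\beta\in(0,1)$ \cite{PWX}.

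The regularity $C^{1,1}$ is what the usual flattening and reflection require \cite{AE}. Below it, the quantitative Neumann results we know of in the literature concern planar elliptic problems \cite{CZZ} or special shapes, such as those generated by reflections \cite{ES}. The introduction of \cite{CZZ} points out the lack of a Carleman estimate or a monotonicity formula in this range, even for the Laplacian.

We use Carleman weights whose gradient points into $\Omega$, as in \cite{LR} for smooth boundaries, and we cut the solution off at distance $1/\tau$ from $\partial\Omega$, where $\tau$ is the large parameter. A Liouville theorem shows that the weighted solution cannot concentrate in this layer. A Hardy inequality then lets the skew-symmetric part of the conjugated operator absorb the cut-off error.

Several ingredients are classical: deducing an estimate from a Liouville theorem by compactness (as in \cite{S}), H\"ormander's convexification \cite{H}, the bootstrap of exponential decay of Froese and Herbst \cite{FH}, Gaussian weights at one time (\cite{Po}, \cite{EFV}, \cite{P}), and the logarithmic convexity of the energy \cite{BT}.

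\section{Preliminaries}

This section contains four propositions. The first one is geometric. Note that if $g$ is admissible, so are its multiples and the elements of $\cH(g)$. If moreover $g(x_1,\tilde x)=cx_1+\tilde g(\tilde x)$, then $\tilde g$ is admissible. Let $\cH_s(g)$ be the closed set of those $G\in\cH(g)$ for which $\theta\cdot\nabla G$ is constant for some unit vector $\theta$.

Proposition 1 .- {\itshape $(i)$ Differences of convex Lipschitz functions and globally subanalytic Lipschitz functions are admissible.

$(ii)$ If $g$ is admissible, $|y_j|\to\infty$ and $\sigma_j\ge1$, then every locally uniform limit of $\sigma_j\big(g(y_j+\cdot/\sigma_j)-g(y_j)\big)$ belongs to $\cH_s(g)$.}

Proof .- $(i)$ If $g$ is a difference of convex Lipschitz functions, so is each element of $\cH(g)$, by Ascoli's theorem. It is thus enough to check (\ref{euler}) for $G$ convex and Lipschitz with $G(0)=0$. In that case
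\[
0\le x\cdot\nabla G(x)-G(x)\le G(2x)-2G(x).
\]
The quotient $G(r\theta)/r$ is bounded, monotone in $r$ and uniformly Lipschitz in $\theta$. Hence it converges uniformly on the unit sphere as $r\to0$ and as $r\to\infty$, which gives (\ref{euler}).

Globally subanalytic sets form an o-minimal structure \cite{DM}, and Hausdorff limits of members of a bounded definable family of compact sets are definable \cite{LS}. Apply this to the closures of the images of the graphs under $X\mapsto X/\sqrt{1+|X|^2}$. We find that all $G\in\cH(g)$ are definable if $g$ is. We conclude as in \cite{BDL}. If (\ref{euler}) failed, it would fail along a definable curve $x(r)$ of points of differentiability, with $|x(r)|=r$. By the monotonicity theorem and l'H\^opital's rule, $\dot x(r)$ has the same limit as $x(r)/r$, and $\dot x(r)\cdot\nabla G(x(r))$ has the same limit as $(G(x(r))-G(0))/r$. This is a contradiction.

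$(ii)$ We may assume $y_j/|y_j|\to\theta$ and $g(y_j)/|y_j|\to c$. By (\ref{euler}), $\theta\cdot\nabla g(y_j+x/\sigma_j)\to c$ in $L^\infty_{loc}$. So the limit has derivative $c$ in the direction $\theta$. \hfill$\square$

For $\tau\ge1$, let $\cL_\tau$ be either $\tau^2z-\Delta$ with $z\in\mathbb C$ (the \emph{stationary case}, with variable $X=x$) or $\tau\partial_t-\Delta$ (the \emph{parabolic case}, with variable $X=(x,t)$). Put $\cL=\cL_1$. The change of variable $X\mapsto\tau X$ turns $\cL_\tau$ into $\tau^2\cL$. For a real weight $\Psi(X)$ we write $\cP=e^{\tau\Psi}\cL_\tau e^{-\tau\Psi}=\cS+\cA$, where, respectively,
\[
\begin{array}{ll}
\cS=-\Delta-\tau^2(|\nabla\Psi|^2-\re z), & \cA=\tau(i\tau\im z+2\nabla\Psi\cdot\nabla+\Delta\Psi),\\[2pt]
\cS=-\Delta-\tau^2(|\nabla\Psi|^2+\partial_t\Psi), & \cA=\tau(\partial_t+2\nabla\Psi\cdot\nabla+\Delta\Psi).
\end{array}
\]
We denote by $\|\cdot\|$ the $L^2$ norm in $X$. The next two interior estimates are of a standard kind. What matters here is to keep $\cA f$ on the left.

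Proposition 2 .- {\itshape $(i)$ In the stationary case, let $V\subset\R^n$ be open and $Q\ge1$. Assume that $|z|$ and the derivatives of orders $1$ to $4$ of $\Psi\in C^4(\R^n)$ are bounded by $Q$, and that on $V\times\R^n$
\begin{equation}
\nabla^2\Psi(\xi,\xi)+\nabla^2\Psi(\nabla\Psi,\nabla\Psi)+Q\big|(\xi+i\nabla\Psi)^2+z\big|^2\ge Q^{-1}(1+|\xi|^2)^2. \tag{2.1}\label{horm}
\end{equation}
Then, for $\tau\ge\tau_0(n,Q)$ and $f\in H^2$ with compact support in $V$,
\[
\tau^3\|f\|^2+\|\cA f\|^2\le2Q\|\cP f\|^2.
\]
$(ii)$ In the parabolic case, let $h\in(0,1)$ and
\begin{equation}
\Gamma=h-t,\qquad\Psi=\Gamma^{-1/2}-\frac{|x|^2}{8\Gamma}. \tag{2.2}\label{weight}
\end{equation}
If $f\in L^2_tH^2_x\cap H^1_tL^2_x$ on $\R^n\times(-\infty,0)$ has bounded support in $\{\Gamma\le64\}$, then
\[
\tau^3\|f\|^2+\|\cA f\|^2\le C_h\big(\|\cP f\|^2+\tau^3\|f(\cdot,0)\|_{L^2}^2\big).
\]}

Proof .- $(i)$ Integration by parts gives
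\[
2\re\langle\cS f,\cA f\rangle=\int4\tau\nabla^2\Psi(\nabla f,\nabla\bar f)+\big(4\tau^3\nabla^2\Psi(\nabla\Psi,\nabla\Psi)-\tau\Delta^2\Psi\big)|f|^2.
\]
Consider the quadratic form $4Q\tau^{-1}(\|\cS f\|^2+\|\cA f\|^2)+2\re\langle\cS f,\cA f\rangle$. Its principal symbol at frequency $\tau\xi$ is $4\tau^3$ times the left side of (\ref{horm}). By G\aa rding's inequality (freeze the coefficients on small balls centered in $V$ and use Plancherel's theorem), the form is at least $Q^{-1}\tau^3\|f\|^2$ for large $\tau$. For $\tau\ge8Q$ it is at most $\|\cP f\|^2-\frac12\|\cA f\|^2$.

$(ii)$ Here
\[
\cS=-\Delta+\frac{\tau^2|x|^2}{16\Gamma^2}-\frac{\tau^2}{2\Gamma^{3/2}},\qquad\cA=\tau\Big(\partial_t-\frac1{2\Gamma}\big(x\cdot\nabla+\tfrac n2\big)\Big).
\]
With scalar products in $L^2(\R^n)$, we have
\[
\re\langle-\Delta f,(x\cdot\nabla+\tfrac n2)f\rangle=\langle\nabla f,\nabla f\rangle,\qquad\re\langle|x|^2f,(x\cdot\nabla+\tfrac n2)f\rangle=-\langle|x|^2f,f\rangle.
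\]
Therefore
\[
2\Gamma\re\langle\cS f,\cA f\rangle=\tau\frac d{dt}\big(\Gamma\langle\cS f,f\rangle\big)+\frac{\tau^3}{4\Gamma^{3/2}}\langle f,f\rangle.
\]
Integrate over $t<0$, and use $\Gamma\langle\cS f,f\rangle\ge-\frac12\tau^2h^{-1/2}\langle f,f\rangle$ at $t=0$ together with $h\le\Gamma\le64$. \hfill$\square$

Remark .- Suppose that $(x,\Psi,z)$ ranges over a compact family on which H\"ormander's condition holds:
\begin{equation}
\xi\in\R^n,\quad(\xi+i\nabla\Psi)^2+z=0\quad\Longrightarrow\quad\nabla^2\Psi(\xi,\xi)+\nabla^2\Psi(\nabla\Psi,\nabla\Psi)>0. \tag{2.3}\label{horm2}
\end{equation}
Then (\ref{horm}) holds with a single $Q$ for this family and for its small $C^2$ perturbations.

We turn to the boundary. For a Lipschitz function $g$ on $\R^{n-1}$, put
\[
d(x)=x_n-g(x'),\qquad D_g=\{d>0\},\qquad g_\sigma=\sigma g(\cdot/\sigma).
\]
When $n=1$, $D_g$ is a half-line. Let $U$ be open in the $X$-space. We call $u$ a \emph{Neumann solution} in $U\cap\{d>0\}$ if $u\in H^1$ and $\cL_\tau u\in L^2$ on $U'\cap\{d>0\}$ for all $U'\Subset U$, and the weak formulation holds against all test functions in $C_c^\infty(U)$. Testing with $\vartheta^2u$, where $\vartheta$ is real, Lipschitz and compactly supported in $U$, gives Caccioppoli's inequality
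\begin{equation}
\int\vartheta^2|\nabla u|^2\le\int(4|\nabla\vartheta|^2+2q)|u|^2+2\int\vartheta^2|u||\cL_\tau u|. \tag{2.4}\label{cacc}
\end{equation}
Here $q=-\tau^2\vartheta^2\re z$ or $q=\tau\vartheta\partial_t\vartheta$, and integrals are over $\{d>0\}$. In the parabolic case they may also be restricted to $t<0$.

We say that $g$ has the \emph{Liouville property} if, for all $z\in\mathbb C$ and all $b\in\R^n$ with $\operatorname{ess\,inf}b\cdot\nabla d>0$, the only Neumann solution of $\Delta v=zv$ in $D_g$ such that
\[
(1+|x|)^{-N}e^{b\cdot x}v\in L^2(D_g)\quad\text{for some }N
\]
is $v=0$. This property is invariant under rigid motions of $D_g$.

Let $X'$ stand for all the variables but $x_n$. Given a center $Y'$, with spatial part $y'$, set
\[
Z(r,s)=\{|X'-Y'|_\infty<r,\ 0<d<s\}.
\]
We say that $g$ satisfies the \emph{layer inequality} $\LI(Q,\eps,R)$ at $Y'$ if
\begin{equation}
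\int_{Z(R,4)}e^{2B\cdot X}|u|^2\le\int_{Z(4R,R)}e^{2B\cdot X}\Big(\frac{\eps|u|^2}{(1+d)^2}+R|\cL u|^2\Big) \tag{2.5}\label{layer}
\end{equation}
for all $|z|\le Q$, all real vectors $B$ with $|B|\le Q$ and $B\cdot\nabla_Xd\ge1/Q$ a.e.\ in $Z(4R,R)$, and all Neumann solutions $u$ in $Z(4R,R)$.

Proposition 3 .- {\itshape Let $\cF$ be a set of $\Lambda$-Lipschitz functions with the Liouville property. Assume it is closed under locally uniform limits and under $G\mapsto G(y+\cdot)+c$. For all $Q\ge1$ and $\eps>0$ there is $R\ge10$ with the following property. If $g$ is $\Lambda$-Lipschitz and within $1/R$ of an element of $\cF$ on $\{|x'-y'|_\infty<4R\}$, then $\LI(Q,\eps,R)$ holds at $Y'$ for each of the operators

$(a)$ $z-\Delta$ in $D_g$;\quad $(b)$ $z-\Delta-\partial_t^2$ in $D_g\times\R$;\quad $(c)$ $\partial_t-\Delta$ in $D_g\times\R$.}

Case $(b)$ is the stationary case in dimension $n+1$, for a graph independent of one variable.

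Proof .- Fix $\eps'>0$. We claim that there is $R_0\ge10$ such that stationary Neumann solutions satisfy
\begin{equation}
\int_{Z(1,4)}e^{2b\cdot x}|v|^2\le\int_{Z(R_0,R_0)}e^{2b\cdot x}\Big(\frac{\eps'|v|^2}{(1+|x'-y'|)^n(1+d)^2}+R_0|(z-\Delta)v|^2\Big) \tag{2.6}\label{loc}
\end{equation}
whenever $\re z\ge-2Q^2$, $|b|\le Q$ and, on $\{|x'-y'|_\infty<R_0\}$, $g$ is within $1/R_0$ of an element of $\cF$ and $b\cdot\nabla d\ge1/Q$. No bound on $|z|$ is assumed.

Otherwise there are counterexamples $(g_j,b_j,z_j,v_j)$ with $R_0=j$, $y'=0$, $g_j(0)=0$ and left side equal to $1$. On bounded sets, $v_j$ is bounded in $L^2$ and $(z_j-\Delta)v_j\to0$ in $L^2$. By (\ref{cacc}), $v_j$ is bounded in $H^1$ on bounded sets. Testing with $\vartheta^2v_j$, where $\vartheta=1$ on $Z(1,4)$, then shows that $z_j$ is bounded.

Extend $v_j$ by the reflection $d\mapsto-d$ at fixed $x'$. Along a subsequence, $g_j\to g\in\cF$, $b_j\to b$, $z_j\to z$, and $v_j\to v$ weakly in $H^1_{loc}(\R^n)$ and strongly in $L^2_{loc}$. Since $1_{D_{g_j}}\to1_{D_g}$ a.e., $v$ is a Neumann solution of $\Delta v=zv$ in $D_g$, and $\int_{Z(1,4)}e^{2b\cdot x}|v|^2=1$. Weak convergence of $\nabla g_j$ gives $b\cdot\nabla d\ge1/Q$, and Fatou's lemma gives the growth condition. This contradicts the Liouville property and proves the claim.

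Let $R\ge R_0+1$. Integrating (\ref{loc}) over the centers in a cube of half-side $R+1$, we get
\begin{equation}
\int_{Z(R,4)}e^{2b\cdot x}|v|^2\le C_n\int_{Z(2R,R_0)}e^{2b\cdot x}\Big(\frac{\eps'|v|^2}{(1+d)^2}+R_0^n|(z-\Delta)v|^2\Big). \tag{2.7}\label{loc2}
\end{equation}
Take $\eps'=\eps/(2C_n)$. This proves $(a)$ for $R$ large.

For $(b)$ and $(c)$, write $B=(b,\mu)$ and center the box at $t=0$. Let $\phi\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. The Fourier transform in $t$ of $\phi(t/R)e^{\mu t}u$, at frequency $s$, is a stationary Neumann solution with parameter $z-(is-\mu)^2$ or $is-\mu$. Both have real part at least $-2Q^2$. By (\ref{loc2}) and Plancherel's theorem,
\[
\int_{Z(R,4)}e^{2B\cdot X}|u|^2\le\int_{Z(2R,R_0)}e^{2B\cdot X}\Big(\frac{\eps|u|^2}{2(1+d)^2}+C_nR_0^n\big|\cL(\phi(t/R)u)\big|^2\Big).
\]
The commutator $[\cL,\phi(t/R)]u$ is bounded by $C(|u|+|\partial_tu|)/R$ in case $(b)$ and by $C|u|/R$ in case $(c)$. Using (\ref{cacc}) in dimension $n+1$ in case $(b)$, its contribution is at most
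\[
\frac{CR_0^n}{R^2}\int_{Z(3R,R_0+1)}e^{2B\cdot X}\big(|u|^2+|\cL u|^2\big),
\]
with $C$ independent of $R$. Since $1+d\le R_0+2$ there, (\ref{layer}) follows for $R$ large. \hfill$\square$

The last proposition bounds the cost of cutting off near the boundary. Let $\chi$ be the indicator function of $\{d>2/\tau\}$, mollified in $x$ at scale $1/((1+\Lambda)\tau)$. Then $\chi=0$ for $d\le1/\tau$, $\chi=1$ for $d\ge3/\tau$, and $|\nabla^k\chi|\le C(n,\Lambda)\tau^k$ for $k=1,2$.

Proposition 4 .- {\itshape Let $g$ be $\Lambda$-Lipschitz, $U$ bounded and open, and $\zeta\in C_c^\infty(U;[0,1])$. Put $U_0=U\cap\{0<d<1/Q\}$. Assume that
\begin{itemize}
\item $|z|$, $|\nabla_X\Psi|$ and $|\nabla_X^2\Psi|$ are at most $Q$ on $U$, and $\nabla\Psi\cdot\nabla d\ge2/Q$ a.e.\ in $U_0$;
\item $g_\tau$ satisfies $\LI(Q,\eps,R)$ at $\tau Y'$ for every $Y\in U\cap\{d=0\}$.
\end{itemize}
In the parabolic case, assume also $U_0\subset\{t<0\}$, and restrict all functions and integrals to $t<0$. For a Neumann solution $u$ in $U\cap\{d>0\}$, set
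\[
f=\chi\zeta e^{\tau\Psi}u,\qquad J=\tau^4\int_{0<d<4/\tau}\zeta^2e^{2\tau\Psi}|u|^2,\qquad\cR=\int_{U\cap\{d>0\}}e^{2\tau\Psi}\big(\tau^2|u|^2+|\cL_\tau u|^2\big).
\]
If $\eps\le\eps_0$ and $\tau\ge\tau_0$, then
\[
\|\cP f\|^2+J\le C_0\,\eps\|\cA f\|^2+C\cR.
\]
Here $\eps_0$ and $C_0$ depend only on $(n,\Lambda,Q)$, while $\tau_0$ and $C$ depend also on $(R,U,\zeta)$.}

Proof .- In this proof $C_0$ and $C$ are generic constants with these dependences. We start with a Hardy inequality. One has $\re(\bar f\cA f)=\tau\operatorname{div}(|f|^2\nabla\Psi)$, plus $\frac\tau2\partial_t|f|^2$ in the parabolic case. Multiply by $(1/d-Q)_+$ and integrate. No boundary term appears, because $f$ vanishes near $\{d=0\}$ and $U_0\subset\{t<0\}$. We get
\[
\tau\int_{U_0}\frac{\nabla\Psi\cdot\nabla d}{d^2}|f|^2\le\|f/d\|_{L^2(U_0)}\|\cA f\|,
\]
hence
\begin{equation}
\tau\|f/d\|_{L^2(U_0)}\le Q\|\cA f\|. \tag{2.8}\label{hardy}
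\end{equation}

Next, tile the $X'$-space by cubes of half-side $R/\tau$, and keep those whose box $Z(R/\tau,4/\tau)$ meets $\operatorname{supp}\zeta$. Let $Y$ be the point of $\{d=0\}$ above the center of such a cube, and $B=\nabla_X\Psi(Y)$. For large $\tau$, the box $Z(4R/\tau,R/\tau)$ lies in $U_0$, and on it
\[
\tau|\Psi(X)-\Psi(Y)-B\cdot(X-Y)|\le1,\qquad B\cdot\nabla_Xd\ge1/Q,\qquad\sup\zeta^2\le2\inf\zeta^2+C\tau^{-2}.
\]
These larger boxes overlap at most $4^n$ times. Rescaling (\ref{layer}) and summing, we obtain
\[
J\le C_0\eps\int_{U_0}\frac{\tau^4\zeta^2e^{2\tau\Psi}|u|^2}{(1+\tau d)^2}+C\cR\le C_0\eps\Big(J+\tau^2\|f/d\|_{L^2(U_0)}^2\Big)+C\cR.
\]
For small $\eps$, (\ref{hardy}) now gives $J\le C_0\eps\|\cA f\|^2+C\cR$.

Finally, $\cP f=e^{\tau\Psi}\cL_\tau(\chi\zeta u)$, so that
\[
e^{-\tau\Psi}|\cP f|\le C_0\zeta\big(\tau^2|u|+\tau|\nabla u|\big)1_{\{d<3/\tau\}}+C\big(\tau|u|+|\nabla u|+|\cL_\tau u|\big)1_{\operatorname{supp}\zeta}.
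\]
For the first gradient term use (\ref{cacc}) with $\vartheta=\zeta e^{\tau\Psi}\min(1,(4-\tau d)_+)$. For the second, use $\vartheta=\tilde\zeta e^{\tau\Psi}$, where $\tilde\zeta\in C_c^\infty(U)$ equals $1$ on $\operatorname{supp}\zeta$. This yields $\|\cP f\|^2\le C_0J+C\cR$. \hfill$\square$

\section{Proof of Theorem 1}

The argument has seven steps. Step 1 gives a stationary estimate up to the boundary. Step 2 deduces the Liouville property from the layer inequality at infinity. Step 3 combines this with Proposition 3, by induction on the dimension, to show that admissible functions have the Liouville property. Step 4 places the parabolic weight near a boundary point and fixes $\delta(g)$. Step 5 gives a local estimate at one time, Step 6 makes it global, and Step 7 improves the exponent.

\subsection{Step 1: A stationary estimate}

Let $U'\Subset U\subset\R^n$ be bounded open sets and $\zeta=1$ on $U'$. Suppose that the assumptions of Proposition 2 $(i)$ hold with $V=U\cap D_g$, and those of Proposition 4 with $\eps=\min(\eps_0,1/(4QC_0))$. The two propositions give $\|\cP f\|^2+J\le\frac12\|\cP f\|^2+C\cR$, and then $\tau^3\|f\|^2+J\le C\cR$. So Neumann solutions of $\Delta v=\tau^2zv$ satisfy
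\begin{equation}
\int_{U'\cap D_g}e^{2\tau\Psi}|v|^2\le\frac C\tau\int_{U\cap D_g}e^{2\tau\Psi}|v|^2\qquad\text{for }\tau\ge\tau_0. \tag{3.1.1}\label{nc}
\end{equation}
The constants depend only on $(n,\Lambda,Q,R,U,U')$. Weights that are smooth on a fixed neighborhood of $\overline U$ are allowed, since they can be cut off outside it.

\subsection{Step 2: A criterion for the Liouville property}

Proposition 5 .- {\itshape Let $n\ge2$ and let $g$ be admissible, with $g(0)=0$. Assume that for all $Q\ge1$ and $\eps>0$ there are $R$ and $r_1$ such that, in the stationary case,
\begin{equation}
g_\sigma\text{ satisfies }\LI(Q,\eps,R)\text{ at }\sigma y'\quad\text{whenever }\sigma\ge1,\ |y'|\ge r_1. \tag{3.2.1}\label{far}
\end{equation}
Then $g$ has the Liouville property.}

Proof .- Suppose that $(v,z,b,N)$ violates the property. Put $D=D_g$ and $e=b/|b|$, and write $x=pe+x^\perp$ with $x^\perp\perp e$. The function $d$ decreases in all directions close to $-e$, so
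\[
D\subset\Sigma=\{p\ge-\gamma|x|\}\quad\text{for some }\gamma\in(0,1).
\]
We shall apply (\ref{nc}) to $v(r\,\cdot)$ in $D/r\subset\Sigma$, with $\tau=\sigma r$, with $z/\sigma^2$ in place of $z$, and with $U\Subset\R^n\setminus\{0\}$. For large $r$, the layer inequality that this requires is (\ref{far}), uniformly in $\sigma\ge1$.

\emph{Location of $z$.} Write $z=(s-is')^2$ with $s,s'$ real. We claim that
\begin{equation}
|s|\le\gamma|b|. \tag{3.2.2}\label{z}
\end{equation}
For $\lambda>\gamma|b|$, the function $w=e^{-\lambda|x|}v$ is in $H^1(D)$ by (\ref{cacc}). Test the equation with $e^{-\lambda|x|}w$. The real and imaginary parts give
\[
\|\nabla w\|^2=(\lambda^2-\re z)\|w\|^2,\qquad|\im z|\,\|w\|\le2\lambda\|\nabla w\|.
\]
Hence $(\im z)^2\le4\lambda^2(\lambda^2-\re z)$, that is, $(s^2-\lambda^2)(s'^2+\lambda^2)\le0$. This proves (\ref{z}).

\emph{A first gain of decay.} On $\Sigma$ we have $p\ge-c_1|x^\perp|$ for some $c_1>0$. Choose a smooth $H\ge0$ with $H(x^\perp)=0$ for $1\le|x^\perp|\le2$, and $H(x^\perp)\ge6+c_1|x^\perp|$ for $|x^\perp|\le\frac12$ or $|x^\perp|\ge3$. Let $\ell=p+H(x^\perp)$. The set $\Sigma\cap\{\ell\le5\}$ is compact and misses the origin. Choose open sets with
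\[
\Sigma\cap\{\ell\le5\}\subset U'\Subset U\Subset\R^n\setminus\{0\},\qquad\text{and put}\quad\Psi=b\cdot x+\eta_0e^{-\mu\ell}.
\]
Note that $b\cdot\nabla\ell=|b|$. Given $\mu$, for $\eta_0>0$ small we have on $\overline U$ that $|\nabla\Psi|\le2|b|$, that $\nabla\Psi\cdot\nabla\ell\ge|b|/2$, and that $\nabla\Psi\cdot\nabla d$ has a positive lower bound for all the domains $D/r$. If $(\xi+i\nabla\Psi)^2+z=0$, then $|\xi|^2\le4|b|^2+|z|$, and so
\[
\nabla^2\Psi(\xi,\xi)+\nabla^2\Psi(\nabla\Psi,\nabla\Psi)\ge\eta_0\mu e^{-\mu\ell}\big(\mu|b|^2/4-C\big),
\]
with $C$ independent of $\mu$ and $\eta_0$. We fix $\mu$ large and then $\eta_0$ small, so that (\ref{horm2}) holds.

Apply (\ref{nc}) with $\sigma=1$, and absorb the part of the right side over $U'$. Since $\ell>5$ on the remaining part, for large $r$ we get
\[
\int_{(D/r)\cap\{\ell\le2\}}e^{2rb\cdot x}|v(rx)|^2dx\le Cr^{2N}\exp\big(-2r\eta_0(e^{-2\mu}-e^{-5\mu})\big).
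\]
The set $\{\ell\le2\}$ contains $\{1\le|x^\perp|\le2,\ p\le|x^\perp|\}$. Summing over dyadic $r$ shows that $e^{b\cdot x+c|x|}v$ is square integrable on $D\cap\{p\le|x^\perp|\}$ for some $c>0$. On the rest of $D$, $p\ge|x|/\sqrt2$. Consequently, for some small $\eta\in(0,1-\gamma)$ and $c'>0$,
\begin{equation}
e^{\psi_0+c'|x|}v\in L^2(D),\qquad\text{where }\psi_0=(1-\eta)\,b\cdot x+\tfrac\eta2|b||x|. \tag{3.2.3}\label{gain}
\end{equation}

\emph{Compact support.} Let $\psi_1=b\cdot x+2|b||x|$. For $\sigma\in[1,\infty]$ put
\[
\Psi_\sigma=\sigma^{-1}\psi_0+(1-\sigma^{-1})\psi_1=s_1\,b\cdot x+s_2|b||x|,
\]
where $s_1\in[1-\eta,1]$ and $s_2\in[\eta/2,2]$. The pair $(\Psi_\sigma,z/\sigma^2)$ satisfies (\ref{horm2}) on $\Sigma\setminus\{0\}$. Indeed, $\nabla^2\Psi_\sigma$ is nonnegative with kernel $\R x$, so (\ref{horm2}) can fail only if $\xi$ and $\nabla\Psi_\sigma$ are both parallel to $x$. Since $-e\notin\Sigma$, this forces $x=|x|e$, $\xi=s'e$ and $\nabla\Psi_\sigma=se$ with $s>\gamma|b|$. Then $z/\sigma^2=(s-is')^2$. This is impossible for $\sigma=\infty$, and contradicts (\ref{z}) for finite $\sigma$.

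For $m,\varsigma>0$ and $\alpha\in(0,1)$, set
\[
k(r)=\frac m{1+\varsigma r^\alpha},\qquad\psi(x)=\psi_0(x)+k(|x|)\psi_1(x).
\]
We have $|(r\partial_r)^jk|\le C\alpha k$ for $1\le j\le4$. Therefore, with $\sigma=1+k(r)$, the weight $\Psi(x)=\psi(rx)/(\sigma r)$ differs from $\Psi_\sigma$ by $O(\alpha)$ in $C^4(\{\frac14\le|x|\le8\})$, uniformly in $(m,\varsigma,r)$. Moreover, by (\ref{euler}),
\[
x\cdot\nabla d=d+g-x'\cdot\nabla g\ge-o(|x|)\quad\text{as }|x|\to\infty\text{ in }D.
\]
So we can fix $\alpha$ such that Step 1 applies for all large $r$, with $U'=\{1<|x|<2\}$, $U=\{\frac12<|x|<4\}$, and constants independent of $(m,\varsigma)$.

Let $I_j$ be the integral of $e^{2\psi}|v|^2$ over $D\cap\{2^j<|x|<2^{j+1}\}$. By (\ref{nc}), there is $j_0$ independent of $(m,\varsigma)$ such that
\[
I_j\le\tfrac14(I_{j-1}+I_j+I_{j+1})\quad\text{for }j\ge j_0.
\]
Since $\psi\le\psi_0+C_{m,\varsigma}|x|^{1-\alpha}$, the series $\sum I_j$ converges by (\ref{gain}). Summation gives $\sum_{j\ge j_0}I_j\le I_{j_0-1}$. Put $r_0=2^{j_0}$, let $\varsigma\to0$, and use $|b||x|\le\psi_1\le3|b||x|$. We find
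\[
e^{8m|b|r_0}\int_{D\cap\{|x|>4r_0\}}e^{2\psi_0}|v|^2\le e^{6m|b|r_0}\int_{D\cap\{|x|<r_0\}}e^{2\psi_0}|v|^2.
\]
Letting $m\to\infty$ shows that $v=0$ for $|x|>4r_0$. As $v$ is analytic in the connected set $D$, it vanishes identically, a contradiction. \hfill$\square$

\subsection{Step 3: The Liouville theorem}

Proposition 6 .- {\itshape Every admissible function has the Liouville property.}

Proof .- We normalize $g(0)=0$ and argue by induction on $n$. If $n=1$, then $v=c\cosh(\sqrt z\,x)$ and $b>0$, so the growth condition forces $c=0$. Let $n\ge2$, and assume the result in dimension $n-1$.

Suppose first that $g(x_1,\tilde x)=\tilde g(\tilde x)$. The elements of $\cH(\tilde g)$ have the Liouville property by the induction hypothesis. Proposition 3 $(b)$, with $\cF=\cH(\tilde g)$ and $x_1$ in the role of $t$, gives (\ref{far}). So $g$ has the Liouville property by Proposition 5. If $g=cx_1+\tilde g(\tilde x)$, a rotation in the $(x_1,x_n)$-plane maps $D_g$ onto the epigraph of $\tilde g/\sqrt{1+c^2}$, and the conclusion is the same.

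Now let $g$ be any admissible function. By what precedes, the elements of $\cF=\cH_s(g)$ have the Liouville property. Given $(Q,\eps)$, take $R$ from Proposition 3 $(a)$. By Proposition 1 $(ii)$ and Ascoli's theorem, $g_\sigma$ is within $1/R$ of an element of $\cF$ on the cube of half-side $4R$ centered at $\sigma y'$, for all $\sigma\ge1$, once $|y'|$ is large. So (\ref{far}) holds, and Proposition 5 applies again. \hfill$\square$

\subsection{Step 4: The parabolic weight near the boundary}

For $\rho\in(0,\frac12]$, let $\Psi$ be the weight (\ref{weight}) with $h=\rho^4/64$, and let
\[
U=\{\Psi>1/8,\ \Gamma>h/2\}.
\]
On $U$ we have $\Gamma<64$ and $|x|^2<8\sqrt\Gamma$. We also have $|x|<4$, because $\Psi\le2/|x|^2$. In particular
\begin{equation}
U\cap\{t\ge0\}\subset\{|x|<\rho\}. \tag{3.4.1}\label{top}
\end{equation}
A direct computation gives
\begin{equation}
\Psi\ge3/8\quad\text{for }|x|\le2,\ 1\le\Gamma\le4. \tag{3.4.2}\label{low}
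\end{equation}
Fix $\zeta\in C_c^\infty(U;[0,1])$ equal to $1$ on $\{\Psi\ge1/4,\ t\le0\}$.

Let $g$ be admissible. Put $\Lambda=1+\operatorname{Lip}(g)$ and $\rho=1/(2+2\Lambda)$. Choose $Q\ge1024$ bounding the first and second derivatives of $\Psi$ on $U$, and let $\eps=\min(\eps_0,1/(2C_0C_h))$. By Proposition 6, we may apply Proposition 3 $(c)$ with $\cF=\cH(g)$. It provides $R$, and we define
\[
\delta(g)=\frac1{4\sqrt n\,R^2}\le\frac1{64}.
\]

Consider a boundary point, with a chart $g+\varphi$ as in Theorem 1. Let $x_0=re_n$ with $r\in(0,1]$ small, and write the original variable as $x_0+rx$. For $|x|<5$ the domain becomes $D_G$, where $G=(g+\varphi)_{1/r}-1$. From now on $d=x_n-G(x')$. Let us check the assumptions of Proposition 4 for $G$.

Since $d(0)=1$, we have $d\ge\frac12$ for $|x|\le\rho$. So $U_0\subset\{t<0\}$ by (\ref{top}). Next,
\[
-x\cdot\nabla d=1-d-\big(G(x')-G(0)-x'\cdot\nabla G(x')\big).
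\]
For $|x'|<4$, by (\ref{euler}), the last bracket is at most $8\delta(g)+o(1)$ in modulus as $r\to0$. Fix $r$ so that it is at most $\frac14$. Then
\[
\nabla\Psi\cdot\nabla d=-\frac{x\cdot\nabla d}{4\Gamma}\ge\frac1{512}\ge\frac2Q\quad\text{a.e.\ in }U_0.
\]
Finally, on any cube of half-side $4R$, the function $G_\tau=g_{\tau/r}+\varphi_{\tau/r}-\tau$ is within $4\sqrt nR\,\delta(g)=1/R$ of an element of $\cH(g)$. So it satisfies $\LI(Q,\eps,R)$ at every point.

\subsection{Step 5: A local estimate at one time}

It suffices to prove the theorem for $t=T$. Set
\[
\Theta=1+\frac1T+M^{2/3},\qquad E=e^{TM}\|u(\cdot,0)\|_{L^2(\Omega)}.
\]
The energy inequality gives $\|u(\cdot,t)\|_{L^2(\Omega)}\le E$ on $[0,T]$. Away from $t=0$, both $\partial_tu$ and the Neumann Laplacian of $u$ are square integrable. Together with interior $H^2$ regularity, this justifies the computations below.

Let $(x_0,r,\rho)$ be either as in Step 4, or such that $B(x_0,5r)\subset\Omega$, $r\le1$ and $\rho=\frac12$. Constants may now depend on this choice, but not on $(u,a,T,\tau)$. Put $O=\|u(\cdot,T)\|_{L^2(B(x_0,\rho r))}$. For $\tau\ge C_*\Theta$ with $C_*$ large, define
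\[
w(x,t)=u(x_0+rx,\ T+r^2t/\tau),\qquad-64\le t\le0.
\]
Then $|\cL_\tau w|\le M|w|$. All integrals of $w$ are taken over the rescaled domain.

In the boundary case, let $f=\chi\zeta e^{\tau\Psi}w$. Proposition 4, Proposition 2 $(ii)$ and the choice of $\eps$ give
\[
\|\cP f\|^2+J\le C\cR+C\tau^3\|f(\cdot,0)\|_{L^2}^2.
\]
In the interior case we take $\chi=1$ and $J=0$, and the same bound follows from (\ref{cacc}). Using Proposition 2 $(ii)$ again, and (\ref{top}), we obtain in both cases
\[
\tau^3\|\zeta e^{\tau\Psi}w\|^2\le C(\tau^2+M^2)\int_{U\cap\{t<0\}}e^{2\tau\Psi}|w|^2+e^{C\tau}O^2.
\]
For $C_*$ large, $C(\tau^2+M^2)\le\tau^3/2$. The part of the integral where $\Psi\ge\frac14$ is then absorbed, and the other part is at most $Ce^{\tau/2}E^2$. By (\ref{low}), there is $t_1\in[-4,0)$ such that
\[
\|w(\cdot,t_1)\|_{L^2(\{|x|<2\})}\le e^{C\tau}O+Ce^{-\tau/8}E.
\]

To return to $t=0$, let $\phi=-\frac\tau{16}(|x|-\frac32)_+$. Testing the equation with $e^{2\phi}w$ on the whole domain gives Gaffney's estimate
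\begin{equation}
\tau\frac d{dt}\int e^{2\phi}|w|^2\le2\big(\|\nabla\phi\|_\infty^2+M\big)\int e^{2\phi}|w|^2. \tag{3.5.1}\label{gaff}
\end{equation}
Therefore
\[
\|w(\cdot,0)\|_{L^2(\{|x|<3/2\})}\le e^{\frac\tau{64}+\frac{4M}\tau}\Big(\|w(\cdot,t_1)\|_{L^2(\{|x|<2\})}+Ce^{-\tau/32}E\Big).
\]
Since $4M/\tau\le\tau/128$ for $C_*$ large, we have shown, with $c=1/128$, that
\[
\|u(\cdot,T)\|_{L^2(\Omega\cap B(x_0,3r/2))}\le e^{C\tau}O+Ce^{-c\tau}E\qquad\text{for all }\tau\ge C_*\Theta.
\]
Take $\tau=C_*\Theta+(C+c)^{-1}\log(E/O)$, or let $\tau\to\infty$ if $O=0$. We get, for some $\alpha\in(0,1)$,
\begin{equation}
\|u(\cdot,T)\|_{L^2(\Omega\cap B(x_0,3r/2))}\le e^{C\Theta}\|u(\cdot,T)\|_{L^2(B(x_0,\rho r))}^\alpha E^{1-\alpha}. \tag{3.5.2}\label{two}
\end{equation}

\subsection{Step 6: From $\omega$ to $\Omega$}

Inequalities of the form (\ref{two}) can be composed. Their exponent can also be lowered, because all the norms involved are at most $E$. As $\Omega$ is connected, finitely many chains of interior balls starting in $\omega$ cover any compact subset of $\Omega$. In Step 4, the ball $B(x_0,\rho r)$ is relatively compact in $\Omega$, and $B(x_0,3r/2)$ is a neighborhood of the given boundary point. A finite covering of $\overline\Omega$ thus gives
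\begin{equation}
\|u(\cdot,T)\|_{L^2(\Omega)}\le e^{C\Theta}\|u(\cdot,T)\|_{L^2(\omega)}^{\beta_0}E^{1-\beta_0}, \tag{3.6.1}\label{glob}
\end{equation}
where $C$ and $\beta_0\in(0,1)$ depend only on $(\Omega,\omega)$.

\subsection{Step 7: Arbitrary exponent}

In this step $\|\cdot\|$ is the norm of $L^2(\Omega)$ and $u(t)=u(\cdot,t)$. We may assume $u(T)\ne0$, so that $u(t)\ne0$ on $[0,T]$. Put
\[
\mathbf N(t)=\frac{\|\nabla u(t)\|^2}{\|u(t)\|^2},\qquad\lambda(s)=\log\frac{e^{sM}\|u(T-s)\|}{\|u(T)\|}.
\]
The equation gives $\mathbf N(T-s)\le\lambda'(s)\le\mathbf N(T-s)+2M$, and
\[
\mathbf N'\|u\|^2=-2\|(\Delta+\mathbf N)u\|^2+2\re\langle(\Delta+\mathbf N)u,au\rangle\le\tfrac12M^2\|u\|^2.
\]
Let $0<S\le T$ and $s\le S/2$. Comparing $\mathbf N(T-s)$ with the mean of $\mathbf N$ over $(T-S,T-S/2)$, we get $\mathbf N(T-s)\le2\lambda(T)/S+M^2S/2$. So for $\kappa\in(0,\frac12]$,
\[
\lambda(\kappa S)\le2\kappa\lambda(T)+\tfrac12\kappa M^2S^2+2\kappa MS.
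\]
On the other hand, (\ref{glob}) applied on the interval $(T-\kappa S,T)$ gives, for some $C_1=C_1(\Omega,\omega)\ge1$,
\[
\log\frac{\|u(T)\|}{\|u(T)\|_{L^2(\omega)}}\le C_1\Big(1+\frac1{\kappa S}+M^{2/3}+\lambda(\kappa S)\Big).
\]
Choose $\kappa=(1-\beta)/(2C_1)$ and $S=\min(T,(\kappa M)^{-2/3})$. Then
\[
\frac1{\kappa S}\le\frac1{\kappa T}+\frac{M^{2/3}}{\kappa^{1/3}},\qquad\kappa M^2S^2\le\frac{M^{2/3}}{\kappa^{1/3}},\qquad\kappa MS\le1+M^{2/3}.
\]
It follows that
\[
\log\frac{\|u(T)\|}{\|u(T)\|_{L^2(\omega)}}\le K\Big(1+\frac1{(1-\beta)T}+\frac{M^{2/3}}{(1-\beta)^{1/3}}\Big)+(1-\beta)\lambda(T).
\]
Multiply by $\beta$ and use $\beta\lambda(T)\le\lambda(T)=\log(E/\|u(T)\|)$. Theorem 1 is proved. \hfill$\square$

Remark (optimality) .- Let $a=0$ and $\Omega\setminus\overline\omega\ne\emptyset$. We adapt the example of \cite{JL}. Take $\phi\in C_c^\infty(\Omega\setminus\overline\omega)$ of norm $1$, and let $v$ be the spectral projection of $e^{\Delta/k}\phi$ on the Neumann eigenvalues at most $k^2$. For large $k$ we have $\|v\|\ge\frac12$. The weighted energy estimate used in (\ref{gaff}) gives $\|v\|_{L^2(\omega)}\le2e^{-ck}$ for some $c>0$. The solution with $u(t)=v$ satisfies $\|u(0)\|\le e^{tk^2}\|v\|$. So if $\beta\ge\frac12$ and $\|u(t)\|\le(e^{A}\|u(t)\|_{L^2(\omega)})^\beta\|u(0)\|^{1-\beta}$ for all solutions, then
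\[
A\ge ck-2(1-\beta)tk^2-\log4.
\]
This excludes $\beta=1$. When $(1-\beta)t$ is small, it gives $A\ge c^2/(8(1-\beta)t)-\log4$.

Remark (proof of (\ref{obs})) .- Let $t_j=2^{-j}T$, $y_j=e^{-t_jM}\|u(t_j)\|$ and $I=\int_0^T\|u(t)\|_{L^2(\omega)}dt$. Pick $t\in(\frac34t_j,t_j)$ with $\|u(t)\|_{L^2(\omega)}\le4I/t_j$. Theorem 1 on $(t_{j+1},t)$ with $\beta=\frac23$, together with the energy inequality, gives
\[
y_j\le\big(e^{C(1+2^j/T+M^{2/3})}I\big)^{2/3}y_{j+1}^{1/3}.
\]
Since $(y_j)$ is bounded and $\sum(2/3)^j<\infty$, iteration yields (\ref{obs}).

\end{document}
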